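\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,float}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcP}{\mathcal P}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfe}{\mathbf e}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\title{Nearly Tight Bounds for Simple Strategy-Iteration with Dantzig's Rule on Turn-Based Deterministic Games with Bounded Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors in the exponent, the worst-case number of iterations of simple strategy iteration with Dantzig's rule on discounted turn-based deterministic games with bounded integer costs. With $n$ states and costs in $\{-1,0,1\}$, this number lies between $\exp(n^{1/3}(\ln n)^{2/3-o(1)})$ and $\exp(O(n^{1/3}\ln n))$. The previous lower bound was $2^{\Omega(n^{1/5})}$, and the previous upper bound for strategy iteration was $n^{O(\sqrt n)}$. We obtain similarly close bounds for every cost range up to $2^n$. For costs of magnitude $n^{\Theta(1)}$, the exponent is $n^{1/3}\ln n$ up to powers of $\ln\ln n$. The upper bounds hold for every discount factor, and also for all-switch strategy iteration and Howard's policy iteration.
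\end{abstract}

\section{Introduction}

In a turn-based deterministic zero-sum game (TBDG), two players move a token along a finite directed graph, each from the states that it owns. Player~1 minimizes the discounted sum of the costs incurred, and Player~2 maximizes it. These games are the deterministic, perfect-information case of Shapley's model~\cite{shapley}. With only one player, they are deterministic Markov decision processes (MDPs).

Simple strategy iteration with Dantzig's rule switches one action of most negative reduced cost and then recomputes the opponent's best reply. Jia, Wen, and Ye~\cite{jwy} showed that it is strongly polynomial for each fixed discount factor, following Ye~\cite{ye} and Hansen, Miltersen, and Zwick~\cite{hmz}. On deterministic MDPs, Post and Ye~\cite{postye} removed the dependence on the discount factor. Recent work solves general TBDGs in polynomially many operations by other methods; see Lu, Xiao, and Fang~\cite{lxf}. Our subject is the behavior of strategy iteration itself.

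Mei~\cite{mei} and, independently, Qiao and Yao~\cite{qiaoyao} proved that Dantzig's rule can take exponentially many iterations on TBDGs with unrestricted costs. For unit weights, that is, costs in $\{-1,0,1\}$, Mei proved a lower bound of $2^{\Omega(n^{1/5})}$ and asked for an improvement. For Howard's policy iteration on deterministic MDPs, Zhong and Ye~\cite{zhongye} obtained $\exp(\Omega(n^{1/4}))$ with rewards of size $O(n)$, and $\exp(\Omega((n/\log n)^{1/4}))$ with bounded rewards.

In the other direction, Asadi et al.~\cite{asadi} bounded all-switch strategy iteration by $n^{O(M^{1/4}\sqrt n)}$ iterations when the costs are integers in $[-M,M]$. Mukherjee and Kalyanakrishnan~\cite{mk} gave a bound for Howard's method that is $\exp(O(\sqrt n(\log n)^{3/2}))$ for two actions per state and rewards of logarithmic bit length. Both exponents come from the fact that a polynomial of degree $n$ with small integer coefficients vanishes at $1$ to order about $\sqrt n$ at most. One might therefore expect $1/2$ to be the true exponent.

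We show that the true exponent is $1/3$. Let $T(n,M)$ be the largest number of iterations of Dantzig's rule on a TBDG with at most $n$ states and integer costs in $[-M,M]$, over all discount factors, initial strategies, and tie-breaking choices. Put $w=\ln(2M)$. We prove the following.
\begin{itemize}
\item For all large $n$ and all $1\le M\le2^n$,
\[
\Omega\bigl(w+(nw\ln n)^{1/3}\bigr)\le\ln T(n,M)\le O\bigl(w+(nw)^{1/3}\ln n\bigr)
\]
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). The lower bound uses at most two actions per state, and every pivot is unique.
\item The logarithmic factors can be sharpened (Theorem~\ref{thm:sharp}). For unit weights,
\[
\Omega\Bigl(\frac{n^{1/3}(\ln n)^{2/3}}{(\ln\ln n)^{4/3}}\Bigr)\le\ln T(n,1)\le O\bigl(n^{1/3}\ln n\bigr).
\]
For $M=n^{\Theta(1)}$, the quantity $\ln T(n,M)$ is within a factor $O((\ln\ln n)^{4/3})$ of $n^{1/3}\ln n$.
\item The upper bounds also cover all-switch strategy iteration and Howard's method, and so improve those of~\cite{asadi,mk}. Together with a construction of~\cite{zhongye}, our results show that $1/3$ is also the exponent of Howard's method on deterministic MDPs with rewards of size $n$ (Corollary~\ref{cor:howard}).
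\end{itemize}

The upper bound views values as functions of the discount factor and counts iterations in two ways. Only about $n^{O(\theta)}$ iterations occur before the values agree with the optimal ones to order $\theta$ at $1$. After that, a stretch of play of length about $\theta^2$ has its costs determined by its two endpoints, so only $n^{O(n/\theta^2)}$ values remain possible. The two counts balance at $\theta=n^{1/3}$.

The lower bound borrows two devices. Return actions of Player~2 that control the pivot order come from~\cite{mei,qiaoyao}. Polynomials with a high-order zero at $1$, written along paths, appear in~\cite{asadi,mei,zhongye}; we follow~\cite{zhongye} in working with their limiting ratios. We add a counting argument that yields many well-separated polynomials of low degree, and a counter whose base is a power of $n$.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Section~\ref{sec:logs}, on which they do not depend, sharpens the logarithmic factors. Section~\ref{sec:conclusion} describes the remaining gap.

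\section{Preliminaries and the simple strategy-iteration method}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $\bfe$ is the all-ones vector. Vector inequalities are componentwise. The constants in $O$, $\Omega$, and $\asymp$ are absolute. Throughout, $M$ is a positive integer, $w=\ln(2M)$, and $n\ge2$.

\begin{definition}[TBDG]
A TBDG has a finite state set $\mcS=\mcS^1\cup\mcS^2$, divided between the two players, a finite nonempty set of actions at each state, and a discount factor $\gamma=1-\delta\in(0,1)$. Each action $a$ has a source, a successor, and a cost $c_a$. The set of actions with source in $\mcS^i$ is $\mcA^i$.
\end{definition}

A profile $\pi=(\sigma,\tau)$ consists of a strategy for each player and selects an action $\pi_s$ at every state $s$. If $s=s_0,s_1,\ldots$ is the trajectory from $s$ under $\pi$, put
\[
V_s^\pi(x)=\sum_{j\ge0}c_{\pi_{s_j}}x^j,\qquad v_s^\pi=V_s^\pi(\gamma).
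\]
The reduced cost of an action $a$ from $s$ to $t$ is $r_a^\pi=c_a+\gamma v_t^\pi-v_s^\pi$. Telescoping along the trajectory $s=s_0,s_1,\ldots$ of a second profile $\pi'$ gives
\begin{equation}\label{eq:telescope}
v_s^{\pi'}-v_s^\pi=\sum_{j\ge0}\gamma^jr^\pi_{\pi'_{s_j}}.
\end{equation}
We use the following standard facts; see, for example,~\cite{hmz}.

\begin{proposition}\label{prop:standard}
Each strategy $\sigma$ of Player~1 has an optimal counter strategy $\pi^2(\sigma)$, which maximizes all coordinates of $\bfv^{(\sigma,\tau)}$ over $\tau$. Under $(\sigma,\pi^2(\sigma))$, all actions in $\mcA^2$ have nonpositive reduced cost. There is an optimal profile $\pi^*=(\sigma^*,\pi^2(\sigma^*))$, whose value vector $\bfv^*$ satisfies $\bfv^{(\sigma^*,\tau)}\le\bfv^*\le\bfv^{(\sigma,\pi^2(\sigma))}$ for all $\sigma,\tau$.
\end{proposition}

\begin{algorithm}[H]
\caption{Simple strategy iteration with Dantzig's rule}\label{alg:ssi}
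\begin{algorithmic}[1]
\REQUIRE A strategy $\sigma_0$ of Player~1. Set $k=0$.
\STATE Let $\pi_k=(\sigma_k,\pi^2(\sigma_k))$ and $r_k=-\min_{a\in\mcA^1}r_a^{\pi_k}$. If $r_k=0$, stop.
\STATE Obtain $\sigma_{k+1}$ from $\sigma_k$ by switching to one action of $\mcA^1$ with reduced cost $-r_k$. Increase $k$ by one and repeat.
\end{algorithmic}
\end{algorithm}

The upper bound needs only the following property of the method.

\begin{definition}[Greedy run]
A sequence of profiles $\pi_k=(\sigma_k,\pi^2(\sigma_k))$, stopped when $r_k=0$, is a greedy run if every iteration satisfies
\[
\bfv^{\pi_{k+1}}\le\bfv^{\pi_k},\qquad\bfe^T(\bfv^{\pi_k}-\bfv^{\pi_{k+1}})\ge r_k.
\]
\end{definition}

Suppose that all actions of $\sigma_{k+1}$ have nonpositive reduced cost under $\pi_k$ and that one has reduced cost $-r_k$. Then both inequalities follow from \eqref{eq:telescope} and Proposition~\ref{prop:standard}. Hence Algorithm~\ref{alg:ssi} produces greedy runs. So does all-switch strategy iteration, which takes an action of least reduced cost at every state of $\mcS^1$. When $\mcS^2=\emptyset$, the latter is Howard's method.

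We also need some notation for polynomials. The height of $F\in\mathbb Z[x]$ is the largest absolute value of a coefficient. Write $F=\sum_j[F]_j(1-x)^j$, with integers $[F]_j$. The order of a rational function at $x=1$ is denoted by $\ord$, with $\ord0=\infty$. If $F$ has degree less than $b$ and height at most $M$, then $|[F]_j|\le M\binom b{j+1}$, and therefore
\begin{equation}\label{eq:taylor}
|[F]_j|\le Mb^{j+1},\qquad
\Bigl|\sum_{i\ge j}[F]_i\delta^i\Bigr|\le2Mb^{j+1}\delta^j\quad\text{for }0<\delta\le\frac1{2b}.
\end{equation}
Both of our bounds are expressed through the count
\[
N(b,M,\theta)=\#\{F\in\mathbb Z[x]:\ \deg F<b,\ \text{height at most }M,\ \ord F\ge\theta\},
\]
which includes $F=0$.

\begin{lemma}\label{lem:bek}
There is an absolute constant $C_0\ge1$ such that $N(b,M,\theta)=1$ whenever $\theta\ge\min\{b,C_0\sqrt{bw}\}$.
\end{lemma}

\begin{proof}
The case $\theta\ge b$ is trivial. Borwein, Erd\'elyi, and K\'os~\cite{bek} proved that $\sum_{j\le b}a_jx^j$, with $|a_j|\le1$ and $a_0\ne0$, has order $O(\sqrt{b(1-\ln|a_0|)})$ at $1$. Apply this to a nonzero $F$ divided by $M$ and by the largest possible power of $x$.
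\end{proof}

\section{An upper bound with bounded integer costs}\label{sec:upper}

Fix a greedy run on a game with $n$ states and integer costs in $[-M,M]$. Put
\[
\Gamma_k=\max_s(v_s^{\pi_k}-v_s^*),\qquad\Delta_k=\bfe^T(\bfv^{\pi_k}-\bfv^*).
\]
Then $\Gamma_k\le\Delta_k\le n\Gamma_k$, and $\Gamma_k>0$ at every nonterminal iterate.

\subsection{The progress made in one iteration}

Our first lemma is the contraction and elimination argument of~\cite{ye,hmz}. It suffices unless $\gamma$ is very close to one.

\begin{lemma}\label{lem:progress}
In iteration $k$, the value of some state decreases by at least $\delta\Gamma_k/n$. The run has at most $(2M+1)n^2(1+\frac n\delta\ln\frac n\delta)$ iterations.
\end{lemma}

\begin{proof}
Write $\pi_k=(\sigma_k,\tau_k)$ and apply \eqref{eq:telescope} with $\pi=\pi_k$ and $\pi'=(\sigma^*,\tau_k)$. Every reduced cost in the sum is at least $-r_k$, so $\bfv^*\ge\bfv^{\pi'}\ge\bfv^{\pi_k}-(r_k/\delta)\bfe$. Thus $\Delta_k-\Delta_{k+1}\ge r_k\ge\delta\Gamma_k$. This proves the first claim and gives $\Delta_{k+1}\le(1-\delta/n)\Delta_k$.

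Now apply \eqref{eq:telescope} with $\pi=\pi^*$ and $\pi'=\pi_k$. Some action $a$ selected by $\pi_k$ has $r_a^{\pi^*}\ge\delta\Gamma_k\ge\delta\Delta_k/n$. Call the source $s$, successor $t$, and cost of $a$ its type. If $\pi_l$ selects an action of this type, then $v_s^{\pi_l}\ge c_a+\gamma v_t^*=v_s^*+r_a^{\pi^*}$, and so $\Delta_l\ge\delta\Delta_k/n$. This is impossible once $l-k>\frac n\delta\ln\frac n\delta$. Hence each block of $\lfloor1+\frac n\delta\ln\frac n\delta\rfloor$ iterations permanently eliminates a new type. There are at most $(2M+1)n^2$ types.
\end{proof}

\subsection{Counting the iterations by stages}

Suppose that the trajectory from $s$ under $\pi$ ends in a cycle of length $q$. Then
\begin{equation}\label{eq:numerator}
A=(1-x^q)V_s^\pi
\end{equation}
is an integer polynomial of degree less than $n$ and height at most $2M$. In particular, $\ord V_s^\pi\ge-1$. Define the stage of iteration $k$ to be
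\[
\min_s\ord\bigl(V_s^{\pi_k}-V_s^{\pi^*}\bigr).
\]
Fix an integer $\theta\ge1$ and put $B=16M(2n)^{\theta+4}$.

\begin{lemma}\label{lem:size}
Let $\delta<1/(2n^3B)$, and let $E=V_s^\pi-V_s^{\pi'}$ for any profiles $\pi,\pi'$.
\begin{enumerate}[label=(\roman*)]
\item If $-1\le j\le\theta+1$ and $\ord E\ge j$, then $|E(\gamma)|\le B\delta^j$.
\item If $\ord E=j\le\theta$, then $|E(\gamma)|\ge\delta^j/(2n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:numerator}, $E=Y/((1-x^q)(1-x^{q'}))$, where $Y$ is an integer polynomial of degree less than $2n$, height at most $8M$, and order $\ord E+2$. At $x=\gamma$, the denominator lies between $\delta^2$ and $n^2\delta^2$. In case~(i), \eqref{eq:taylor} gives $|Y(\gamma)|\le B\delta^{j+2}$. In case~(ii), $[Y]_{j+2}$ is a nonzero integer, so \eqref{eq:taylor} gives $|Y(\gamma)|\ge\delta^{j+2}-B\delta^{j+3}\ge\delta^{j+2}/2$.
\end{proof}

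In a low stage, two Taylor coefficients are enough to detect the progress of an iteration.

\begin{lemma}\label{lem:early}
Let $\delta<1/(2n^3B)$ and $-1\le j<\theta$. At most $25M^2n^{2\theta+6}$ iterations have stage $j$.
\end{lemma}

\begin{proof}
Let iteration $k$ have stage $j$. Lemma~\ref{lem:size}(ii) and $\bfv^{\pi_k}\ge\bfv^*$ give $\Gamma_k\ge\delta^j/(2n^2)$. By Lemma~\ref{lem:progress}, some state $s$ satisfies
\begin{equation}\label{eq:drop}
v_s^{\pi_k}-v_s^{\pi_{k+1}}\ge\frac{\delta^{j+1}}{2n^3}>B\delta^{j+2}.
\end{equation}
Take $q$ and $A$ from \eqref{eq:numerator} for $V_s^{\pi_k}$, and give iteration $k$ the label $(s,q,[A]_{j+1},[A]_{j+2})$. By \eqref{eq:taylor}, there are at most $n^2(5Mn^{\theta+2})^2$ labels.

Suppose that a later iteration $l$ of stage $j$ has the same label, with polynomial $A'$. The function $E=V_s^{\pi_k}-V_s^{\pi_l}$ has order at least $j$, so $A-A'=(1-x^q)E$ has order at least $j+1$. Since the labels agree, $A-A'$ has order at least $j+3$, and so $\ord E\ge j+2$. Lemma~\ref{lem:size}(i) then gives $v_s^{\pi_k}-v_s^{\pi_l}\le B\delta^{j+2}$. This contradicts \eqref{eq:drop}, because $v_s^{\pi_l}\le v_s^{\pi_{k+1}}$.
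\end{proof}

In a high stage, the costs along a trajectory can be recovered from a few of its states.

\begin{lemma}\label{lem:late}
Let $L\ge1$ be an integer with $N(L,2M,\theta)=1$. At most $n^{3+\lceil n/L\rceil}$ iterations have stage at least $\theta$.
\end{lemma}

\begin{proof}
Let iteration $k$ have stage at least $\theta$, and suppose that $L$ steps of $\pi_k$ lead from $t$ to $t'$. The polynomial $P$ whose coefficients are the $L$ costs incurred equals $V_t^{\pi_k}-x^LV_{t'}^{\pi_k}$. Therefore
\[
\ord\bigl(P-V_t^{\pi^*}+x^LV_{t'}^{\pi^*}\bigr)\ge\theta.
\]
If $P'$ arises from the same pair $(t,t')$ in another such iteration, then $\ord(P-P')\ge\theta$. Since $P-P'$ has degree less than $L$ and height at most $2M$, we get $P=P'$.

Choose a state $s$ whose value strictly decreases in iteration $k$, and follow its trajectory under $\pi_k$. Label the iteration by $s$, the number of steps before the cycle, the length of the cycle, and the states at times $L,2L,\ldots,\lceil n/L\rceil L$. There are at most $n^{3+\lceil n/L\rceil}$ labels. By the first paragraph, the label determines the first $n$ costs on the trajectory, and hence $v_s^{\pi_k}$. This value never recurs at $s$, so no label is repeated.
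\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $L,\theta\ge1$ be integers with $N(L,2M,\theta)=1$. Every greedy run has at most $\exp(O(w+(\theta+n/L)\ln n))$ iterations.
\end{proposition}

\begin{proof}
If $\delta\ge1/(2n^3B)$, apply Lemma~\ref{lem:progress}. Otherwise add the bounds of Lemma~\ref{lem:early}, for $j=-1,\ldots,\theta-1$, to that of Lemma~\ref{lem:late}.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $1\le M\le2^n$. On a TBDG with at most $n$ states, integer costs in $[-M,M]$, and any discount factor, every greedy run has at most
\[
\exp\bigl(O(w+(nw)^{1/3}\ln n)\bigr)
\]
iterations. In particular, Algorithm~\ref{alg:ssi} takes $n^{O(n^{1/3})}$ iterations with unit weights.
\end{theorem}

\begin{proof}
Take $L=\lceil(n^2/w)^{1/3}\rceil$ and $\theta=\lceil C_0\sqrt{L\ln(4M)}\rceil$. Then $N(L,2M,\theta)=1$ by Lemma~\ref{lem:bek}, and both $\theta$ and $n/L$ are $O((nw)^{1/3})$. Apply Proposition~\ref{prop:upper}.
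\end{proof}

\section{A nearly matching lower bound}\label{sec:lower}

We build a game with $h$ levels of $O(b)$ states each, on which Algorithm~\ref{alg:ssi} takes at least $b^h$ iterations. Each level contains a bounded number of paths carrying nonzero costs. These paths set the scale of the level, and zero-cost delays supply $b$ different multiples of that scale.

\subsection{The construction of the $h$-level game}\label{subsec:construction}

Let $b=2^\nu$ with $\nu\ge1$, and let $h\ge1$. Suppose that $F_1,\ldots,F_{h+1}$ and $G_1,\ldots,G_h$ are integer polynomials of degree less than $b$ and height at most $M$, all of the same order $\rho$. Suppose also that $f_i=[F_i]_\rho$ and $K_i=b[G_i]_\rho$ satisfy
\begin{equation}\label{eq:separation}
0<K_h<\cdots<K_1<f_1,\qquad f_{i+1}\ge2bf_i\quad\forall i\in[h].
\end{equation}
We find such polynomials in Subsection~\ref{subsec:polys}.

Table~\ref{tab:game} defines the game $\mcG_{b,h}$. In it, $i\in[h]$, $j\in[b]$, $\eps\in\{0,1\}$, and $\bar j=j\bmod2$. The tree $\mathcal T_i^\eps$ is a complete binary tree whose $b/2$ leaves are the states $a_{i,j}$ with $\bar j=\eps$. Thus $z_i^{\bar j}$ reaches $a_{i,j}$ through this tree in exactly $\nu$ steps.

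A path has its own internal states, each with one action. In the cost list of a path, a polynomial stands for its $b$ coefficients in order of increasing degree, and $0^{\nu+2}$ stands for $\nu+2$ zeros. Player~1 owns the states $a_{i,j}$, and Player~2 owns the rest.

\begin{table}[H]
\centering\small
\begin{tabular}{lll}
\toprule
State & Successors & Costs\\
\midrule
$z_i^\eps$ & $z_i^{1-\eps}$; the root of $\mathcal T_i^\eps$ & $0$; $0$\\
Inner node of $\mathcal T_i^\eps$ & its two children & $0$; $0$\\
$a_{i,j}$ & $p_{i,j}^0$; $p_{i,j}^1$ & $0$; $0$\\
$p_{i,j}^\eps$ & $y_{i,2(b-j)}^\eps$; $q_i^{\bar j}$ & $0$; $0$\\
$y_{i,t}^\eps$, $1\le t\le2b-2$ & $y_{i,t-1}^\eps$ & $0$\\
$y_{i,0}^\eps$ & exit path to $z_{i+1}^\eps$ & $F_i,-F_{i+1}$\\
$q_i^\eps$ & return path to $z_i^\eps$ & $F_i,F_i,0^{\nu+2},-F_i,-G_i,G_i,-F_i$\\
\midrule
$z_{h+1}^1$ & $z_{h+1}^0$ & $0$\\
$z_{h+1}^0$ & final path to $o$ & $F_{h+1}$\\
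$o$ & $o$ & $0$\\
\bottomrule
\end{tabular}
\caption{The game $\mcG_{b,h}$.}\label{tab:game}
\end{table}

The game has $(24b+2\nu)h+b+2\le27bh$ states. Each has at most two actions, and all costs are integers in $[-M,M]$. The initial strategy $\sigma_0$ selects $p_{i,j}^0$ at every $a_{i,j}$.

\subsection{Counter strategies, values, and reduced costs}

We first change the costs by a potential. Let $\psi_o=0$, and let $\psi_s=F_i(\gamma)$ for every state $s$ of level $i\le h+1$ that is not internal to a path. If $s$ is internal to a path and its action $a$ leads to $t$, let $\psi_s=c_a+\gamma\psi_t$. For each action $a$ from $s$ to $t$, put
\[
\tilde c_a=\delta^{-\rho-1}(c_a+\gamma\psi_t-\psi_s).
\]
With these costs, the values become $\tilde v_s^\pi=\delta^{-\rho-1}(v_s^\pi-\psi_s)$, and all reduced costs are multiplied by $\delta^{-\rho-1}$. Optimal counter strategies and Dantzig pivots are therefore unchanged.

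\begin{lemma}\label{lem:weights}
As $\gamma\to1$, each $\tilde c_a$ has a finite limit, which we call the weight of $a$. An action of level $i$ that is not on a path has weight $-f_i$. The exit and return paths of level $i$ have total weights $-bf_{i+1}$ and $(\nu+2)f_i-K_i$, respectively, and the final path has weight zero. Every cycle other than the loop at $o$ has negative weight.
\end{lemma}

\begin{proof}
If $F$ has order $\rho$, then $\delta^{-\rho-1}(\gamma^\alpha-\gamma^\beta)F(\gamma)\to(\beta-\alpha)[F]_\rho$. An action of level $i$ that is not on a path has $\delta^{\rho+1}\tilde c_a=(\gamma-1)F_i(\gamma)$. On a path, only the first action can have $\tilde c_a\ne0$. For that action, $\delta^{\rho+1}\tilde c_a$ is zero on the final path and is $(\gamma^{2b}-\gamma^b)F_{i+1}(\gamma)$ on an exit path. On a return path it is
\[
\bigl(\gamma^b-\gamma^{2b+\nu+2}\bigr)F_i(\gamma)+\bigl(\gamma^{4b+\nu+2}-\gamma^{3b+\nu+2}\bigr)G_i(\gamma)+\bigl(\gamma^{6b+\nu+2}-\gamma^{5b+\nu+2}\bigr)F_i(\gamma).
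\]
The stated weights follow.

Apart from the loop at $o$, there are two kinds of simple cycle. The cycle between $z_i^0$ and $z_i^1$ has weight $-2f_i$. A cycle that goes from $z_i^\eps$ through its tree to $q_i^\eps$ in $\nu+2$ steps, and then follows the return path, has weight $-K_i$.
\end{proof}

Fix a strategy $\sigma$, and let $\pi=(\sigma,\pi^2(\sigma))$. Let $u(s)$ be the largest weight of a path from $s$ to $o$ that is consistent with $\sigma$. Such a path exists, and by Lemma~\ref{lem:weights} the maximum is attained by a simple one. For any fixed $\tau$, the value $\tilde v_s^{(\sigma,\tau)}$ tends to the weight of the trajectory if the trajectory reaches $o$, and to $-\infty$ otherwise. Maximizing over the finitely many $\tau$ gives
\begin{equation}\label{eq:limit}
\tilde v_s^\pi\to u(s)\qquad\text{as }\gamma\to1.
\end{equation}

Set $\eps_{h+1}=0$, and make the following definitions for $i=h,\ldots,1$ in turn. The state $a_{i,j}$ is \emph{bad} if $\sigma$ selects $p_{i,j}^{\eps_{i+1}}$ there. Let $J_i$ be the largest $j$ for which $a_{i,j}$ is bad, or $b$ if there is none. Let $\eps_i=J_i\bmod2$.

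\begin{lemma}\label{lem:pivot}
The following holds for all $\gamma$ sufficiently close to one and every $\sigma$. If no state is bad, Algorithm~\ref{alg:ssi} stops at $\sigma$. Otherwise the unique Dantzig pivot switches $a_{i,J_i}$, where $i$ is the smallest level containing a bad state.
\end{lemma}

\begin{proof}
We first show by backward induction that
\begin{equation}\label{eq:heads}
u(z_i^{\eps_i})-u(z_i^{1-\eps_i})=f_i.
\end{equation}
This is immediate for $i=h+1$. Assume it for $i+1$, and write $J=J_i$. Consider the paths that start at $z_i^{\bar j}$, go directly through $a_{i,j}$ to $p_{i,j}^\eps$, and then leave the level through $y_{i,0}^\eps$. The best of them has weight
\[
t_j^\eps=u(z_{i+1}^\eps)-bf_{i+1}-(\nu+2+2b-2j)f_i.
\]
Let $t_j$ be this number for the $\eps$ that $\sigma$ selects at $a_{i,j}$. For fixed $\eps$, it increases by $2f_i$ when $j$ increases by one. For fixed $j$, the bad choice exceeds the other by $f_{i+1}\ge2bf_i$. Hence
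\begin{equation}\label{eq:top}
t_j\le t_J-2f_i\qquad\forall j\ne J.
\end{equation}
A simple path from $z_i^\eps$ to $o$ cannot use a return path of level $i$. It enters $\mathcal T_i^\eps$ at once, or enters $\mathcal T_i^{1-\eps}$ after one step of weight $-f_i$. By \eqref{eq:top}, $u(z_i^{\eps_i})=t_J$ and $u(z_i^{1-\eps_i})=t_J-f_i$. This proves \eqref{eq:heads}.

Comparing the two actions at $p_{i,j}^\eps$, we find
\begin{equation}\label{eq:gate}
u(p_{i,j}^\eps)-(\nu+1)f_i=\max\{t_j^\eps,\ u(z_i^{\bar j})-K_i\}.
\end{equation}
Let $p$ and $p'$ be the selected and unselected successors of $a_{i,j}$. In the original costs, the unselected action has reduced cost $\gamma(v_{p'}^\pi-v_p^\pi)$. By \eqref{eq:limit}, this reduced cost multiplied by $\delta^{-\rho-1}$ tends to $u(p')-u(p)$.

Suppose that $j\ne J$. By \eqref{eq:top} and $K_i<f_i$, we have $t_j<t_J-f_i-K_i\le u(z_i^{\bar j})-K_i$. So for $\gamma$ close to one, Player~2 moves from $p$ to $q_i^{\bar j}$. The same move is available at $p'$. Thus $v_{p'}^\pi\ge v_p^\pi$, and the reduced cost is nonnegative.

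Suppose that $j=J$. For $p$, the right side of \eqref{eq:gate} is $t_J$. If $a_{i,J}$ is not bad, then for $p'$ it is $t_J+f_{i+1}$, and the reduced cost is positive for $\gamma$ close to one. If $a_{i,J}$ is bad, then for $p'$ it is $\max\{t_J-f_{i+1},t_J-K_i\}=t_J-K_i$, and the scaled reduced cost tends to $-K_i$.

Thus each level containing a bad state has exactly one improving action, and the other levels have none. Since $K_1>\cdots>K_h$, the smallest such level is selected. There are finitely many $\sigma$, so one threshold for $\gamma$ serves them all.
\end{proof}

\begin{lemma}\label{lem:counter}
For all $\gamma$ sufficiently close to one, Algorithm~\ref{alg:ssi} started at $\sigma_0$ performs exactly $b\sum_{i=1}^h(b^i-1)/(b-1)\ge b^h$ iterations on $\mcG_{b,h}$.
\end{lemma}

\begin{proof}
We claim that the bad states of level $i$ are always $a_{i,1},\ldots,a_{i,\beta_i}$ for some $0\le\beta_i\le b$. Since $b$ is even, this implies $\eps_i=\beta_i\bmod2$. Initially the claim holds with all $\beta_i=b$, by backward induction on $i$.

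By Lemma~\ref{lem:pivot}, the next pivot is at the smallest level $i$ with $\beta_i>0$, and it lowers $\beta_i$ by one. It does not affect the levels after $i$, and it changes $\eps_i$. If $i>1$, all states of level $i-1$ become bad, so $\beta_{i-1}$ changes from $0$ to $b$. This leaves $\eps_{i-1}=0$, so the earlier levels are unaffected as well. The claim follows.

Let $n_i=(b^i-1)/(b-1)$, so that $n_1=1$ and $n_i=bn_{i-1}+1$. Each pivot lowers $\sum_i\beta_in_i$ by exactly one, and the algorithm stops when this sum is zero.
\end{proof}

For example, if $b=h=2$, the pair $(\beta_1,\beta_2)$ runs through
\[
(2,2),\ (1,2),\ (0,2),\ (2,1),\ (1,1),\ (0,1),\ (2,0),\ (1,0),\ (0,0).
\]

\subsection{The choice of polynomials and the lower bound}\label{subsec:polys}

In~\cite{mei}, all scales come from substituting powers of $x$ into one polynomial, which multiplies its degree. We obtain them from a single pigeonhole argument instead. As in~\cite{mei}, the argument proves existence and does not give an efficient construction.

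\begin{lemma}\label{lem:chain}
Suppose that $\theta\ge1$ is an integer and $N(b,M,\theta)\le(M+1)^{b/2}$. Let $\Lambda\ge2$ and $t\ge0$ be integers with $\Lambda^t<(M+1)^{b/(2\theta)}$. Then there are integer polynomials $H_0,\ldots,H_t$ of degree less than $b$, height at most $M$, and a common order $\rho$, with $[H_0]_\rho>0$ and $[H_{i+1}]_\rho\ge\Lambda[H_i]_\rho$ for $0\le i<t$.
\end{lemma}

\begin{proof}
Consider the $(M+1)^b$ polynomials $F$ of degree less than $b$ with coefficients in $\{0,\ldots,M\}$. Let $X_j$ be the set of their vectors $([F]_0,\ldots,[F]_{j-1})$. At most $N(b,M,\theta)$ of the polynomials share a vector of $X_\theta$. Hence $|X_\theta|\ge(M+1)^{b/2}$, while $|X_0|=1$. For some $\rho<\theta$ we therefore have $|X_{\rho+1}|/|X_\rho|>\Lambda^t$.

It follows that, among the polynomials with some fixed vector of $X_\rho$, the values $[F]_\rho$ form a set $S_t$ with more than $\Lambda^t$ elements. For $i=t,\ldots,1$, cut the smallest interval containing $S_i$ into $\Lambda$ equal parts, and let $S_{i-1}$ consist of the points of $S_i$ in a fullest part. Then $|S_i|>\Lambda^i\ge1$ for all $i$, so each $S_i$ has positive diameter. The diameter of $S_i$ is at least $\Lambda$ times that of $S_{i-1}$. Let $H_i$ be the difference of two polynomials that attain the maximum and the minimum of $S_i$.
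\end{proof}

\begin{proposition}\label{prop:lower}
Let $b\ge2$ be a power of two, and let $\theta\ge1$ be an integer with $N(b,M,\theta)\le(M+1)^{b/2}$. Then
\[
\ln T(n,M)\ge\min\Bigl\{\frac{n\ln b}{27b},\ \frac{bw}{16\theta}\Bigr\}-\ln b.
\]
\end{proposition}

\begin{proof}
Let $h=\lfloor\min\{n/(27b),\,bw/(16\theta\ln b)\}\rfloor$. The claim is trivial if $h=0$. Otherwise $2b\le b^2$ and $w<2\ln(M+1)$ give $(2b)^{2h}<(M+1)^{b/(2\theta)}$. Apply Lemma~\ref{lem:chain} with $\Lambda=2b$ and $t=2h$, and set $G_i=H_{h-i}$ and $F_i=H_{h+i-1}$. Then \eqref{eq:separation} holds and $\mcG_{b,h}$ has at most $n$ states. Lemma~\ref{lem:counter} gives $T(n,M)\ge b^h$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$ and all $1\le M\le2^n$,
\[
\ln T(n,M)=\Omega\bigl(w+(nw\ln n)^{1/3}\bigr).
\]
This bound is attained on games with at most two actions per state, on which every Dantzig pivot is unique.
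\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:lower} twice, with its hypothesis supplied by Lemma~\ref{lem:bek}. Since $w\le n$, the choice $b=\theta=2$ gives $\ln T(n,M)\ge\Omega(w)-1$. Next take a power of two $b\asymp((n\ln n)^2/w)^{1/3}$ and $\theta=\lceil C_0\sqrt{bw}\rceil$. Then $\ln b\asymp\ln n$, and both terms in the minimum have order $(nw\ln n)^{1/3}$. The larger of the two bounds proves the theorem.
\end{proof}

\begin{remark}
The discount factor can be taken rational with $O(\sqrt{nw}\ln n)$ bits. Indeed, the run is determined by the signs at $\gamma$ of the functions $V_s^\pi-V_s^{\pi'}$ and of differences of two functions $c_a+xV_t^\pi-V_s^\pi$. Clearing at most four denominators $1-x^q$ gives integer polynomials of degree $O(n)$ and height $O(M)$. By Lemma~\ref{lem:bek} and \eqref{eq:taylor}, their signs are constant for $0<\delta\le M^{-1}n^{-C\sqrt{nw}}$, where $C$ is an absolute constant.
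\end{remark}

Lemma~\ref{lem:chain} also applies to Howard's method. We use the following special case of the construction of Zhong and Ye~\cite[Sections~2.1 and~3.1]{zhongye}. Let $d\ge3$, and let $H_0,\ldots,H_{2d-1}$ be integer polynomials of degree less than $b$ and height one. Suppose that $H_0$ is positive just to the left of $1$, and that each $H_{i+1}/H_i$ has a finite limit of at least $4$ at $1$. Then there is a discounted deterministic MDP with $O(db)$ states and integer rewards of size $O(d)$ on which Howard's method takes $\Omega(2^d)$ iterations.

\begin{corollary}\label{cor:howard}
On discounted deterministic MDPs with at most $n$ states and integer rewards in $[-n,n]$, the worst-case number of iterations of Howard's method lies between $\exp(\Omega(n^{1/3}))$ and $\exp(O(n^{1/3}(\ln n)^{4/3}))$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Lemmas~\ref{lem:bek} and~\ref{lem:chain}, with $M=1$ and $\Lambda=4$, provide the required polynomials for some $d\asymp\sqrt b$. Take $b$ to be a small constant multiple of $n^{2/3}$.
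\end{proof}

\section{Sharper logarithmic factors}\label{sec:logs}

So far, our only information about $N(b,M,\theta)$ has been Lemma~\ref{lem:bek}. We now improve on it by using the fact that a high-order zero at $1$ forces zeros at other roots of unity. This principle has been used by Bombieri and Vaaler~\cite{bv}, Amoroso~\cite{amoroso}, and Borwein and Mossinghoff~\cite{bm}. We propagate the multiplicities along a weighted graph on the squarefree integers, whose weights are close to those of the von Mangoldt chain of~\cite{alexeev}.

\subsection{Forced zeros at roots of unity}

Let $b$ be sufficiently large, and put $\ell=\ln b$ and $\lambda=\ln\ell$. In this subsection we assume that
\begin{equation}\label{eq:range}
w\le\sqrt b,\qquad\sqrt{bw}/\ell\le\theta\le\sqrt{bw}\,\ell,
\end{equation}
and that the set $\mcP$ of nonzero polynomials counted by $N(b,M,\theta)$ is nonempty. Put $D=\theta/(w\ell^6)$. Then
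\begin{equation}\label{eq:D}
b^{1/5}\le D\le b,\qquad\ell^4\le\frac b{\theta D}\le\ell^8,\qquad\ln(bM)\le w\ell^5=\frac\theta{\ell D}.
\end{equation}
Every $P\in\mcP$ satisfies
\begin{equation}\label{eq:derivative}
|P^{(j)}(\zeta)|/j!\le bM\binom bj\le bM(eb/j)^j\qquad\text{for }|\zeta|=1,
\end{equation}
where the last factor is $1$ if $j=0$.

Let $\mcD$ be the set of squarefree positive integers up to $D$. The letters $p,p'$ denote primes, $\varphi$ is Euler's function, and $\Phi_d$ is the $d$th cyclotomic polynomial. For $d\in\mcD$, let $\mu_d$ be the least multiplicity of $\Phi_d$ in a member of $\mcP$, and put $u_d=\varphi(d)\mu_d/\theta$. Thus $u_1\ge1$. Join $d$ and $dp$ by an edge whenever both lie in $\mcD$, and set
\[
R(d,dp)=\frac{\ln p}{p-1},\qquad R(dp,d)=\ln p.
\]
For nonadjacent $d,d'$, set $R(d,d')=0$.

\begin{lemma}\label{lem:local}
For every $d\in\mcD$, we have $\sum_{d'}R(d,d')(u_{d'}-u_d)\le O(\lambda)u_d+2/\ell$.
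\end{lemma}

\begin{proof}
Choose $P\in\mcP$ in which $\Phi_d$ has multiplicity exactly $\mu_d$. Write $P=P_1\prod_{d'\in\mcD}\Phi_{d'}^{\mu_{d'}}$ with $P_1\in\mathbb Z[x]$. At a primitive $d$th root of unity $\zeta$,
\[
\frac{P^{(\mu_d)}(\zeta)}{\mu_d!}=P_1(\zeta)\,\Phi_d'(\zeta)^{\mu_d}\prod_{d'\ne d}\Phi_{d'}(\zeta)^{\mu_{d'}}.
\]
Every factor is a nonzero algebraic integer, so its norm has absolute value at least one. We also have the classical formulas (see~\cite{apostol} for the first)
\[
|\operatorname{Res}(\Phi_d,\Phi_{dp})|=p^{\varphi(d)},\qquad
\ln|\operatorname{disc}\Phi_d|=\varphi(d)(\ln d-\eta_d),\quad\text{where }\eta_d=\sum_{p\mid d}\frac{\ln p}{p-1}.
\]
Take norms, keep only the factor $\Phi_d'(\zeta)^{\mu_d}$ and the factors with $d'$ adjacent to $d$, and apply \eqref{eq:derivative}. This gives
\[
\mu_d(\ln d-\eta_d)+\sum_{p:\,dp\in\mcD}\mu_{dp}\ln p+\sum_{p\mid d}\mu_{d/p}\frac{\ln p}{p-1}\le\ln(bM)+\mu_d\ln\frac{eb}{\mu_d},
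\]
where the last term is zero if $\mu_d=0$. Multiply by $\varphi(d)/\theta$, and use $d\mu_d\ge\theta u_d$ and \eqref{eq:D}, to obtain
\[
\sum_{d'}R(d,d')u_{d'}\le\frac1\ell+u_d\Bigl(\ln\frac{eb}{\theta u_d}+\eta_d\Bigr).
\]

We estimate the terms on the right. Mertens' estimate is $\sum_{p\le y}\ln p/(p-1)=\ln y+O(1)$. Treating the primes $p\le\ell$ and $p>\ell$ separately gives $\eta_d=O(\lambda)$. Moreover, $u_d\ln(1/u_d)\le\lambda u_d+1/\ell$, and $\ln(eb/\theta)=\ln D+O(\lambda)$ by \eqref{eq:D}. The right side is therefore at most $2/\ell+u_d(\ln D+O(\lambda))$.

Finally, Mertens' estimate gives
\[
\sum_{d'}R(d,d')\ge\ln d+\ln(D/d)-O(1)-\eta_d=\ln D-O(\lambda).
\]
Multiplying this by $u_d$ and subtracting proves the lemma.
\end{proof}

The next lemma spreads the information $u_1\ge1$ over $\mcD$ by the standard method of canonical paths. Put $\bar u_d=\min\{u_d,1\}$ and $Z=\sum_{d\in\mcD}1/\varphi(d)$. It is well known that $Z\asymp\ln D$, so $Z\asymp\ell$.

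\begin{lemma}\label{lem:average}
We have $\sum_{d\in\mcD}\bar u_d^2/\varphi(d)=\Omega(\ell/\lambda^4)$.
\end{lemma}

\begin{proof}
Let $\alpha=Z^{-1}\sum_d\bar u_d/\varphi(d)$. For an edge $\xi=\{d,dp\}$, put $\nabla_\xi=|\bar u_d-\bar u_{dp}|$ and
\[
\omega_\xi=\frac{\ln p}{\varphi(dp)}=\frac{R(d,dp)}{\varphi(d)}=\frac{R(dp,d)}{\varphi(dp)}.
\]
When $u_d<1$, Lemma~\ref{lem:local} remains true with $\bar u$ in place of $u$. Multiply that inequality by $(1-\bar u_d)/\varphi(d)$, which vanishes for all other $d$, and sum over $d$. Combining the two terms that belong to each edge gives
\begin{equation}\label{eq:energy}
\sum_\xi\omega_\xi\nabla_\xi^2\le Z\bigl(O(\lambda)\alpha+2/\ell\bigr).
\end{equation}

Choose a random $d'\in\mcD$ with probability $1/(Z\varphi(d'))$. Walk from $1$ to $d'$ by multiplying in the prime factors of $d'$ in decreasing order. Let $\chi_\xi$ be the probability that the walk uses $\xi=\{d,dp\}$. If it does, then $d'$ is $dp$ times a product of primes smaller than $p$. Mertens' estimates therefore give
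\[
\chi_\xi\le\frac1{Z\varphi(dp)}\prod_{p'<p}\frac{p'}{p'-1}=O(\omega_\xi/Z).
\]
Also, $\sum_\xi\chi_\xi$ is the expected number of prime factors of $d'$, which is at most $\sum_{p\le D}1/(p-1)=O(\lambda)$.

Since $\bar u_1=1$, we have $1-\alpha\le\sum_\xi\chi_\xi\nabla_\xi$. By the Cauchy--Schwarz inequality and \eqref{eq:energy},
\[
(1-\alpha)^2\le\Bigl(\sum_\xi\chi_\xi\Bigr)\Bigl(\sum_\xi\chi_\xi\nabla_\xi^2\Bigr)\le O(\lambda^2)\alpha+O(\lambda/\ell).
\]
Hence $\alpha=\Omega(\lambda^{-2})$, and $\sum_d\bar u_d^2/\varphi(d)\ge Z\alpha^2=\Omega(\ell/\lambda^4)$.
\end{proof}

The forced zeros make all members of $\mcP$ small on the same arcs of the unit circle. As in Szeg\H{o}'s prediction theorem, an outer function converts this into information about coefficients.

\begin{lemma}\label{lem:filter}
There are a number $\Theta=\Omega(\theta^2\ell/(b\lambda^4))$ and a real power series $Q$ with $Q(0)=1$ such that, for every $P\in\mcP$, the squares of the coefficients of $PQ$ sum to at most $2bM^2e^{-2\Theta}$.
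\end{lemma}

\begin{proof}
Let $\mcD'=\{d\in\mcD:\bar u_d\ge1/\ell\}$. The other $d$ contribute at most $Z/\ell^2$ to the sum in Lemma~\ref{lem:average}, so that lemma also holds for $\mcD'$. For $d\in\mcD'$, put $m_d=\theta\bar u_d/\varphi(d)$. By \eqref{eq:D}, $\ln(bM)\le m_d\le\mu_d$.

Around each primitive $d$th root of unity $\zeta$, with $d\in\mcD'$, take the arc of half-length $e^{-4}m_d/b$. By \eqref{eq:D} and $d/\varphi(d)\le1+\log_2d$, this half-length is at most $1/(dD)$. Distinct roots of orders $d$ and $d'$ are at angular distance at least $2\pi/(dd')$, so the arcs are disjoint. For $z$ on the arc around $\zeta$, Taylor expansion at $\zeta$ and \eqref{eq:derivative} give
\[
|P(z)|\le bM\sum_{j\ge\mu_d}e^{-3j}\le2bMe^{-3m_d}\le e^{-m_d}\qquad\forall P\in\mcP.
\]

Let $\Psi$ equal $m_d$ on each such arc and $0$ on the rest of the circle. Then $|P|e^\Psi\le\max\{|P|,1\}$ on the circle. The mean of $\Psi$ is
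\[
\Theta=\frac{\theta^2}{\pi e^4b}\sum_{d\in\mcD'}\frac{\bar u_d^2}{\varphi(d)}=\Omega\Bigl(\frac{\theta^2\ell}{b\lambda^4}\Bigr).
\]
Define, for $|z|<1$,
\[
Q(z)=\exp\Bigl(\frac1{2\pi}\int_0^{2\pi}\frac{e^{it}+z}{e^{it}-z}\bigl(\Psi(e^{it})-\Theta\bigr)\,dt\Bigr).
\]
This function is bounded and analytic, $Q(0)=1$, and its boundary values have modulus $e^{\Psi-\Theta}$ almost everywhere. Its coefficients are real because $\Psi$ is invariant under conjugation. By Parseval's identity, the sum of squares in question is at most $e^{-2\Theta}(bM^2+1)$.
\end{proof}

\subsection{The refined iteration bounds}

\begin{lemma}\label{lem:count}
There is an absolute constant $C_1\ge1$ such that the following hold for all sufficiently large $b$ and all $M$ with $w\le\sqrt b$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta\ge C_1\lambda^2\sqrt{b(w+\ell)/\ell}$, then $N(b,M,\theta)=1$.
\item If $\theta\ge C_1\lambda^2\sqrt{bw/\ell}$, then $N(b,M,\theta)\le2^{b/2}$.
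\end{enumerate}
\end{lemma}

\begin{proof}
Since $N$ is nonincreasing in $\theta$, we may take the least admissible integer $\theta$, which satisfies \eqref{eq:range}. We may also assume that $\mcP\ne\emptyset$. Take $Q$ and $\Theta$ from Lemma~\ref{lem:filter}.

In case~(i), a large $C_1$ ensures that $\Theta\ge w+\ell$, so $2bM^2e^{-2\Theta}<1$. But for $P\in\mcP$, the first nonzero coefficient of $PQ$ is that of $P$, which is a nonzero integer. This is a contradiction.

In case~(ii), a large $C_1$ ensures that $\Theta\ge w+2$, so $2bM^2e^{-2\Theta}\le b/100$. For $P\in\mcP\cup\{0\}$, let $y_0,\ldots,y_{b-1}$ be the first $b$ coefficients of $PQ$, and put $\kappa_j=\lfloor y_j+1/2\rfloor$. The map $P\mapsto\kappa$ is injective: at the first index where two polynomials differ, their numbers $y_j$ differ by a nonzero integer. Since $|\kappa_j|\le2|y_j|$, we have $\|\kappa\|_1\le\sum_j\kappa_j^2\le b/25$. The number of such integer vectors is at most
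\[
8^{b/25}\sum_{\kappa\in\mathbb Z^b}8^{-\|\kappa\|_1}=8^{b/25}(9/7)^b\le2^{b/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sharp}
For all sufficiently large $n$ and all $M$ with $w\le n^{1/4}$,
\[
\Omega\Bigl(\frac{(nw)^{1/3}(\ln n)^{2/3}}{(\ln\ln n)^{4/3}}\Bigr)\le\ln T(n,M)\le O\Bigl(\bigl(n(w+\ln n)\bigr)^{1/3}(\ln n)^{2/3}(\ln\ln n)^{4/3}\Bigr).
\]
The upper bound holds for every greedy run.
\end{theorem}

\begin{proof}
Put $\lambda_n=\ln\ln n$ and $w'=w+\ln n$. Choose a power of two $b$ and an integer $L$ with
\[
b\asymp\Bigl(\frac{n^2\lambda_n^4\ln n}w\Bigr)^{1/3},\qquad L\asymp\Bigl(\frac{n^2\ln n}{w'\lambda_n^4}\Bigr)^{1/3}.
\]
Both lie between $n^{7/12-o(1)}$ and $n$. Hence Lemma~\ref{lem:count} applies to the pairs $(b,M)$ and $(L,2M)$.

By Lemma~\ref{lem:count}(ii), Proposition~\ref{prop:lower} applies with some $\theta\asymp\lambda_n^2\sqrt{bw/\ln n}$. Both terms in its minimum then have order $(nw)^{1/3}(\ln n)^{2/3}\lambda_n^{-4/3}$.

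By Lemma~\ref{lem:count}(i), Proposition~\ref{prop:upper} applies with some $\theta\asymp\lambda_n^2\sqrt{Lw'/\ln n}$. Both $\theta$ and $n/L$ then have order $(nw'/\ln n)^{1/3}\lambda_n^{4/3}$, and the additive term $w$ is negligible.
\end{proof}

Theorems~\ref{thm:upper}--\ref{thm:sharp} give the following three special cases.

\begin{corollary}
\begin{enumerate}[label=(\roman*)]
\item For unit weights, $n^{1/3}(\ln n)^{2/3-o(1)}\le\ln T(n,1)\le O(n^{1/3}\ln n)$.
\item If $\ln n\le w\le n^{1/4}$, then $\ln T(n,M)=(nw)^{1/3}(\ln n)^{2/3+o(1)}$.
\item If $w\ge\sqrt n(\ln n)^{3/2}$ and $M\le2^n$, then $T(n,M)=M^{\Theta(1)}$.
\end{enumerate}
\end{corollary}

\section{Conclusions}\label{sec:conclusion}

With unit weights, Dantzig's rule takes $\exp(n^{1/3+o(1)})$ iterations in the worst case, and no greedy run takes more. For every cost range up to $2^n$, our bounds on $\ln T(n,M)$ differ by a factor of $O((\ln n)^{2/3})$.

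We have not determined the exact power of the logarithm for unit weights, where a factor of $(\ln n)^{1/3+o(1)}$ remains in the exponent. This gap is tied to a classical problem. The largest order at $1$ of a nonzero integer polynomial of degree less than $L$ and height at most two is known to lie between $\Omega(\sqrt{L/\ln L})$ and $O(\sqrt L)$~\cite{bek}. If the lower estimate is correct up to a factor $(\ln L)^{o(1)}$, then Proposition~\ref{prop:upper} and Theorem~\ref{thm:sharp} give $\ln T(n,1)=n^{1/3}(\ln n)^{2/3+o(1)}$. We also leave open whether all-switch strategy iteration attains the exponent $1/3$ with unit weights.

\begin{thebibliography}{99}\small
\bibitem{alexeev} B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price, J. I. Shah, Q. Tang, and T. Tao. Primitive sets and von Mangoldt chains: Erd\H{o}s Problem \#1196 and beyond. arXiv:2605.00301, 2026.
\bibitem{amoroso} F. Amoroso. Polynomials with prescribed vanishing at roots of unity. \emph{Boll. Un. Mat. Ital. B (7)} 9, 1995.
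\bibitem{apostol} T. M. Apostol. Resultants of cyclotomic polynomials. \emph{Proc. Amer. Math. Soc.} 24, 1970.
\bibitem{asadi} A. Asadi, K. Chatterjee, R. Saona, and J. Svoboda. Deterministic sub-exponential algorithm for discounted-sum games with unary weights. \emph{LICS}, 2024. arXiv:2405.02479.
\bibitem{bv} E. Bombieri and J. D. Vaaler. Polynomials with low height and prescribed vanishing. In \emph{Analytic Number Theory and Diophantine Problems}, Birkh\"auser, 1987.
\bibitem{bek} P. Borwein, T. Erd\'elyi, and G. K\'os. Littlewood-type problems on $[0,1]$. \emph{Proc. London Math. Soc.} 79, 1999.
\bibitem{bm} P. Borwein and M. J. Mossinghoff. Polynomials with height 1 and prescribed vanishing at 1. \emph{Experiment. Math.} 9, 2000.
\bibitem{hmz} T. D. Hansen, P. B. Miltersen, and U. Zwick. Strategy iteration is strongly polynomial for 2-player turn-based stochastic games with a constant discount factor. \emph{J. ACM} 60, 2013.
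\bibitem{jwy} Z. Jia, Z. Wen, and Y. Ye. Towards solving 2-TBSG efficiently. \emph{Optim. Methods Softw.} 35, 2020.
\bibitem{lxf} T. Lu, H. Xiao, and Q. Fang. A polynomial algorithm for stochastic mean-payoff games with a fixed number of random positions. arXiv:2611.35463, 2026.
\bibitem{mei} S. Mei. Simple strategy-iteration with Dantzig's rule is not strongly polynomial on turn-based deterministic games. arXiv:2610.27386, 2026.
\bibitem{mk} D. Mukherjee and S. Kalyanakrishnan. Howard's policy iteration is subexponential for deterministic Markov decision problems with rewards of fixed bit-size and arbitrary discount factor. \emph{ICAPS}, 2025.
\bibitem{postye} I. Post and Y. Ye. The simplex method is strongly polynomial for deterministic Markov decision processes. \emph{Math. Oper. Res.} 40, 2015.
\bibitem{qiaoyao} X. Qiao and T. Yao. A common exponential lower bound for Dantzig and modified simplex in deterministic discounted games. arXiv:2611.22977, 2026.
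\bibitem{shapley} L. S. Shapley. Stochastic games. \emph{Proc. Natl. Acad. Sci. USA} 39, 1953.
\bibitem{ye} Y. Ye. The simplex and policy-iteration methods are strongly polynomial for the Markov decision problem with a fixed discount rate. \emph{Math. Oper. Res.} 36, 2011.
\bibitem{zhongye} H. Zhong and Y. Ye. Policy iteration is not polynomial for deterministic Markov decision processes: The price of algorithmic anarchy. arXiv:2609.40147, 2026.
\end{thebibliography}

\end{document}
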